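# Sobolev extension from subhyperbolic domains: a short proof and the sharp range of exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shvartsman's extension theorem states that a $\frac{p-n}{p-1}$-subhyperbolic domain in $\mathbb R^n$ is a $W^k_q$-extension domain for all $k\ge1$ and all $q>p^*$, where $n<p^*<p$. We give a short elementary proof for all $q\ge p$. For $p^*<q<p$ the same proof gives the conclusion under a density condition, which is also necessary. This condition can fail: for every $p>n\ge2$ we construct such a domain that is not a $W^1_q$-extension domain for any $q<p$. So the theorem as originally stated is false below $p$, and subhyperbolicity does not self-improve.

## 1. Introduction

Let $2\le n<p<\infty$ and $\alpha=\frac{p-n}{p-1}\in(0,1)$. Let $\Omega\subsetneq\mathbb R^n$ be a domain and put $\rho=\operatorname{dist}(\cdot,\partial\Omega)$. (For $n=1$ a domain is an interval, and extension is classical.) The domain is *$\alpha$-subhyperbolic* if there are $C_0\ge1$ and $\theta>0$ such that any $x,y\in\Omega$ with $|x-y|\le\theta$ are joined by a rectifiable curve $\gamma\subset\Omega$ with

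$$\int_\gamma\rho^{\alpha-1}\,ds\le C_0|x-y|^\alpha. \tag{1}$$

It is a *$W^k_q$-extension domain* if every $f\in W^k_q(\Omega)$ is the restriction of a function in $W^k_q(\mathbb R^n)$.

### Previous results

Condition (1) goes back to Gehring and Martio [GM]. Buckley and Koskela [BK] showed that it implies the Hölder embedding of $W^1_p(\Omega)$. Koskela [K1] showed that it implies $W^1_q$-extension for $q>p$. The main theorem of Shvartsman [S2, Theorem 1.1] reads:

> **(S)** An $\alpha$-subhyperbolic domain is a $W^k_q$-extension domain for every $k\ge1$ and every $q>p^*$, where $p^*\in(n,p)$ depends only on $n,p,C_0$.

Its proof uses Melas's reverse Hölder inequality for $m$-adic $A_1$ weights [M], a Cantor-type subset of an almost minimizing curve, the Besicovitch covering theorem, a chaining argument for Taylor polynomials, a measure density lemma, and the trace theorem for regular sets [S1]. I know of no simpler proof. The later variants in [Z] and [SZ] rely on this one.

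For $q<p$ that proof has a gap. Corollary 4.2 of [S2] (arXiv numbering) assumes $\nabla^kf\in L_p(\Omega)$, but is applied to an arbitrary $f\in W^k_q(\Omega)$. This is recorded by Zhou [Z, §1], who credits Shvartsman with the observation: below $p$, the argument extends only functions that also have $L_p$ derivatives. Zhou recovers the full range for bounded domains with the slice property, by proving that (1) then self-improves to a smaller $\alpha$. Whether (1) always self-improves is left open in [S2] and [Z].

### Results

**Theorem A.** Let $\Omega$ be $\alpha$-subhyperbolic. There is $p^*\in(n,p)$, depending only on $n,p,C_0$, with the following properties.

1. If $p\le q\le\infty$, then $\Omega$ is a $W^k_q$-extension domain for every $k\ge1$.
2. If $p^*<q<p$ and $k\ge1$, then every $f\in W^k_q(\Omega)\cap W^k_p(\Omega)$ has an extension $F$ with $\|F\|_{W^k_q(\mathbb R^n)}\le C\|f\|_{W^k_q(\Omega)}$, where $C$ is independent of $f$.
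3. If $p^*<q<p$, then $\Omega$ is a $W^k_q$-extension domain for every $k\ge1$ if and only if $W^1_p(\Omega)\cap W^1_q(\Omega)$ is dense in $W^1_q(\Omega)$.

Theorem A is weaker than the literal statement (S), because of the density condition in part 3. This is unavoidable: **(S) is false as stated.**

**Theorem B.** For all $2\le n<p<\infty$ there is a compact set of measure zero whose complement $\Omega\subset\mathbb R^n$ is an $\alpha$-subhyperbolic domain, but is not a $W^1_q$-extension domain for any $1\le q<p$. This domain is not $\alpha'$-subhyperbolic for any $\alpha'\in(0,\alpha)$.

Parts 1 and 2 of Theorem A are what the argument of [S2] establishes, and here the new contribution is the proof. To my knowledge, part 3 and Theorem B are new. Theorem B refutes (S) through $k=1$. I do not decide whether the range $q\ge p$ is sharp for an individual $k\ge2$.

The proof of Theorem A occupies Sections 2 and 3. Beyond basic facts about Sobolev spaces, it uses three textbook tools: Morrey's inequality in a ball, the Hardy–Littlewood maximal theorem, and Whitney's partition of unity. There are three simplifications.

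- We minimize over finite chains of balls instead of curves. Bounded overlap is then immediate, and a short induction replaces both the weight theory and the Cantor construction.
- Higher derivatives are handled by iterating the first-order inequality.
- We extend from finite subsets of $\Omega$ and pass to a limit. No trace theorem, measure density lemma or analysis at $\partial\Omega$ is needed.

From [S2] I keep the idea of taking an almost minimizer and discarding its smallest scales by absolute continuity of the integral. Chaining local Hölder estimates is standard, see [GM, BK]. So is estimating Whitney extensions by maximal functions, see for example [S1, S3].

**Notation.** Balls are open. Let $\mathcal W^k_t$ be the class of functions on $\Omega$ that belong to $W^k_t(\Omega\cap B)$ for every ball $B\subset\mathbb R^n$. For $t>n$ we always use the $C^{k-1}$ representative. Constants $C$ may depend on $\Omega$, $k$ and the exponents, but not on functions, points or scales.

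## 2. A Morrey inequality with a smaller exponent

A *block* of a finite sequence is a set of consecutive terms.

**Lemma 1.** For each $c\in(0,1)$ there are $\tau\in(0,1)$ and $M<\infty$ with the following property. Let $\varepsilon,a_1,\dots,a_m>0$. Suppose that in every block containing a term $\ge\varepsilon$, the largest term is at least $c$ times the sum of the block. Then
$$\sum_{a_i\ge\varepsilon}a_i^\tau\le M\Big(\sum_i a_i\Big)^\tau .$$

*Proof.* Choose $\tau<1$ so close to $1$ that $\mu=2^{1-\tau}(1-c)^\tau<1$, and put $M=1/(1-\mu)$. We use induction on $m$. If no term is $\ge\varepsilon$, there is nothing to prove. Otherwise let $S=\sum a_i$ and remove a largest term. This leaves two blocks, possibly empty, whose sums satisfy $S_1+S_2\le(1-c)S$. By induction and concavity,
$$\sum_{a_i\ge\varepsilon}a_i^\tau\le S^\tau+M(S_1^\tau+S_2^\tau)\le(1+M\mu)S^\tau=MS^\tau.\qquad\square$$

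**Proposition 2.** Let $\Omega$ be $\alpha$-subhyperbolic. There are $s\in(n,p)$, depending only on $n,p,C_0$, and $\lambda\ge1$, $r_0>0$, such that every $u\in\mathcal W^1_p$ satisfies

$$|u(x)-u(y)|\le Cr^{1-n/s}\|\nabla u\|_{L_s(\Omega\cap B(x,\lambda r))}\qquad(x,y\in\Omega,\ |x-y|\le r\le r_0). \tag{2}$$

*Proof.* A *chain* from $x$ to $y$ is a sequence of balls $B_1,\dots,B_m\subset\Omega$ with $x\in B_1$, $y\in B_m$ and $B_i\cap B_{i+1}\ne\emptyset$. Its *cost* is $\sum d_i^\alpha$, where $d_i=\operatorname{diam}B_i$. Let $\Delta(x,y)$ be the infimum of the costs.

*Step 1: cheap chains exist.* We claim that, with $A=12C_0$,
$$\Delta(x,y)\le A|x-y|^\alpha\qquad\text{if }|x-y|\le\theta. \tag{3}$$
Clearly $\Delta(x,x)=0$. If $0<|x-y|\le\rho(x)/2$, use the single ball $B(x,2|x-y|)$.

Otherwise follow the curve in (1). Put $z_1=x$, and let $z_{i+1}$ be the point at arc length $\rho(z_i)/2$ beyond $z_i$. Stop at the first $z_m$ for which the remaining length is at most $\rho(z_m)/2$. This happens because $\rho$ is bounded below on the curve, and $m\ge2$. The balls $B(z_i,\rho(z_i))$ form a chain. For $i<m$, the arc from $z_i$ to $z_{i+1}$ has length $d_i/4$ and $\rho\le d_i$ on it, so it contributes at least $d_i^\alpha/4$ to (1). Since $d_m\le2d_{m-1}$, (3) follows.

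*Step 2: almost optimal chains satisfy Lemma 1.* Put $\lambda=(2A)^{1/\alpha}$ and $r_0=\theta/\lambda$. Let $|x-y|\le r\le r_0$ and $0<\varepsilon<r^\alpha$. Take a chain of cost less than $\Delta(x,y)+\varepsilon/2$. Whenever two nonconsecutive balls meet, delete the balls between them. After these deletions, every point lies in at most two balls.

Write $a_i=d_i^\alpha$. Then
$$\sum a_i\le2Ar^\alpha,\qquad \sum d_i\le\Big(\sum a_i\Big)^{1/\alpha}\le\lambda r\le\theta .$$
In particular, the chain lies in $B(x,\lambda r)$. Put $x_0=x$ and $x_m=y$, and choose $x_i\in B_i\cap B_{i+1}$ for $0<i<m$.

Consider a block $a_i,\dots,a_j$ with sum $S$ and largest term $a\ge\varepsilon$. The balls $B_i,\dots,B_j$ can be replaced by any chain from $x_{i-1}$ to $x_j$. Hence $S\le\Delta(x_{i-1},x_j)+\varepsilon/2$. Using $\varepsilon\le S$, then (3), and then $d_l\le a_l\,a^{1/\alpha-1}$, we get
$$\frac S2\le\Delta(x_{i-1},x_j)\le A\Big(\sum_{l=i}^jd_l\Big)^\alpha\le AS^\alpha a^{1-\alpha}.$$
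Thus $a\ge cS$ with $c=(2A)^{-1/(1-\alpha)}$. Lemma 1 gives
$$\sum_{a_i\ge\varepsilon}d_i^{\alpha\tau}\le Cr^{\alpha\tau}. \tag{4}$$

*Step 3: summation.* Define $s\in(n,p)$ by $\frac{s-n}{s-1}=\alpha\tau$. It depends only on $n,p,C_0$. Morrey's inequality in $B_i$ gives
$$|u(x_{i-1})-u(x_i)|\le Cd_i^{1-n/t}\|\nabla u\|_{L_t(B_i)},\qquad t\in\{s,p\}.$$
Use $t=s$ if $a_i\ge\varepsilon$, and $t=p$ otherwise. Let $U_\varepsilon$ be the union of the balls with $a_i<\varepsilon$. By Hölder's inequality and the overlap bound,
$$|u(x)-u(y)|\le C\Big(\sum_{a_i\ge\varepsilon}d_i^{\alpha\tau}\Big)^{1-1/s}\|\nabla u\|_{L_s(\Omega\cap B(x,\lambda r))}+C\Big(\sum_i a_i\Big)^{1-1/p}\|\nabla u\|_{L_p(U_\varepsilon)}.$$
By (4), the first term is bounded by the right side of (2). The second tends to $0$ as $\varepsilon\to0$, because $U_\varepsilon\subset\Omega\cap B(x,\lambda r)$ and
$$|U_\varepsilon|\le\sum_{a_i<\varepsilon}a_i^{n/\alpha}\le2Ar^\alpha\varepsilon^{n/\alpha-1}\to0.\qquad\square$$

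## 3. Extension, and the proof of Theorem A

**Proposition 3.** Let $n<s<t<\infty$, and suppose that (2) holds for all $u\in\mathcal W^1_t$. Let $k\ge1$ and $s<q\le\infty$. Then every $f\in W^k_q(\Omega)\cap\mathcal W^k_t$ has an extension $F$ with $\|F\|_{W^k_q(\mathbb R^n)}\le C\|f\|_{W^k_q(\Omega)}$.

*Proof.* Let $g=\sum_{|\beta|\le k}|D^\beta f|$ on $\Omega$ and $g=0$ elsewhere. Put $G=(\mathcal M(g^s))^{1/s}$, where $\mathcal M$ is the Hardy–Littlewood maximal operator. Then
$$\|g\|_{L_s(B(z,R))}\le CR^{n/s}G(z),\qquad \|G\|_{L_q(\mathbb R^n)}\le C\|f\|_{W^k_q(\Omega)},$$
the second inequality because $q>s$. Let $P_a$ be the Taylor polynomial of $f$ of degree $k-1$ at $a\in\Omega$. Fix $\delta>0$ with $\lambda^k\delta\le r_0$ and $2\delta<\operatorname{diam}\Omega$.

*Step 1: Taylor polynomials.* Let $a,b\in\Omega$ be within distance $r/2$ of a point $z\in\mathbb R^n$, where $0<r\le\delta$. We claim that for $|\beta|\le k$,
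$$|D^\beta(P_b-P_a)(z)|\le Cr^{k-|\beta|}G(z),\qquad |D^\beta P_a(z)|\le CG(z). \tag{5}$$

Put $v=f-P_a$. For $0\le j<k$, let $m_j$ be the supremum of $|D^\beta v(y)|$ over $|\beta|=j$ and $y\in\Omega$ with $|y-a|\le\lambda^jr$. All these derivatives vanish at $a$, so (2) gives
$$m_j\le Cr\,m_{j+1}\quad(j<k-1),\qquad m_{k-1}\le Cr^{1-n/s}\|g\|_{L_s(B(a,\lambda^kr))}\le Cr\,G(z).$$
Hence $|D^\beta(P_b-P_a)(b)|=|D^\beta v(b)|\le Cr^{k-|\beta|}G(z)$ for $|\beta|<k$. Expanding the polynomial $P_b-P_a$ about $b$ gives the first estimate in (5).

Since $\Omega$ is connected, there is $a'\in\Omega$ with $|a-a'|=\delta$. Let $\psi$ be affine, with $\psi(a)=1$, $\psi(a')=0$ and $|\nabla\psi|=1/\delta$. For $|\beta|<k$, applying (2) to $\psi D^\beta f$ at $a,a'$ gives
$$|D^\beta f(a)|\le C\|g\|_{L_s(B(a,\lambda\delta))}\le CG(z).$$
This proves the second estimate.

*Step 2: extension from a finite set.* Let $E\subset\Omega$ be finite and nonempty. Whitney's construction [St, Ch. VI, §1] gives a smooth, locally finite partition of unity $\{\varphi_i\}$ on $\mathbb R^n\setminus E$, numbers $r_i>0$ and points $a_i\in E$. The supports have bounded overlap, and
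$$|D^\beta\varphi_i|\le Cr_i^{-|\beta|},\qquad r_i/2\le\operatorname{dist}(z,E)\le|z-a_i|\le6r_i\quad(z\in\operatorname{supp}\varphi_i).$$
The constants do not depend on $E$. Define $F_E=f$ on $E$, and
$$F_E=\sum_{r_i\le\delta/12}\varphi_iP_{a_i}\quad\text{on }\mathbb R^n\setminus E.$$

Let $z\notin E$ and $h=\operatorname{dist}(z,E)$. If $z\in\operatorname{supp}\varphi_i$, then $h/6\le r_i\le2h$ and $|z-a_i|\le12h$. There are two cases.

- If $h<\delta/24$, let $a\in E$ be nearest to $z$. Near $z$ we have $F_E=P_a+\sum_i\varphi_i(P_{a_i}-P_a)$. Apply (5) with $r=24h$.
- If $h\ge\delta/24$, the terms present at $z$ have $r_i\ge\delta/144$ and $|z-a_i|\le\delta/2$. Apply the second estimate in (5) with $r=\delta$.

In both cases Leibniz's rule gives $|D^\beta F_E(z)|\le CG(z)$ for $|\beta|\le k$. Since $E$ is finite, all terms present close to a point $a\in E$ have $a_i=a$, so $F_E=P_a$ near $a$. Thus $F_E$ is smooth on $\mathbb R^n$, and
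$$\|F_E\|_{W^k_q(\mathbb R^n)}\le C\|f\|_{W^k_q(\Omega)}, \tag{6}$$
with $C$ independent of $E$.

*Step 3: the limit.* Take finite sets $E_1\subset E_2\subset\cdots$ whose union is dense in $\Omega$. Since $q>n$, (6) makes the $F_{E_j}$ uniformly bounded and equicontinuous. A subsequence converges locally uniformly to a function $F$. By weak-$*$ compactness in $L_q$, $F$ belongs to $W^k_q(\mathbb R^n)$ and satisfies the bound (6). Finally, $F=f$ on $\bigcup E_j$, and hence on $\Omega$ by continuity. $\square$

Each $F_E$ is linear in $f$. Taking the limit along a fixed free ultrafilter therefore gives a linear extension operator.

**Proof of Theorem A.** Let $p^*$ be the exponent $s$ of Proposition 2. Parts 1 and 2 follow from Proposition 3 with $t=p$, since $W^k_q(\Omega)\subset\mathcal W^k_p$ for $q\ge p$.

For part 3, assume the density condition. As $q>s>n$, convergence in $W^1_q(\Omega)$ implies pointwise convergence in $\Omega$, and convergence of gradients in $L_s$ on bounded sets. So (2) holds for all $u\in W^1_q(\Omega)$. Multiplying by a smooth cutoff equal to $1$ on a large ball shows that it holds for all $u\in\mathcal W^1_q$. Now apply Proposition 3 with $t=q$.

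Conversely, if $\Omega$ is a $W^1_q$-extension domain, then restrictions of functions in $C_c^\infty(\mathbb R^n)$ are dense in $W^1_q(\Omega)$. $\square$

**Remark.** Koskela, Rajala and Zhang [KRZ] proved that $W^1_\infty(\Omega)$ is dense in $W^1_q(\Omega)$, $1\le q<\infty$, if $\Omega$ is bounded and Gromov hyperbolic in the quasihyperbolic metric. This class includes all bounded finitely connected planar domains. For these domains Theorem A gives (S) in full; compare [Z, Theorem 1.3]. The planar characterization [S2, Theorem 1.2] uses only the case $q=p$, so it is unaffected by Theorem B.

## 4. The counterexample

We start with the boundary of a cube and repeatedly pierce the existing walls with thin tubes, whose sides become new walls. For a tube of length about $L$ and width about $w$, passing through costs about $Lw^{\alpha-1}$ in (1). Changing a function by $1$ along the tube costs $q$-energy about $w^{n-1}L^{1-q}$. We choose $w$ so that both costs tend to $0$ with $L$, for every $q<p$. Curves can then cross the walls cheaply, while a $W^1_q$ function can still jump across them. For $p\le n$, a related dependence of removability on the exponent was found by Koskela [K2].

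### 4.1. Walls and tubes

For a nonempty closed set $K$ and a rectifiable curve $\gamma$, which may meet $K$, put
$$\ell_K(\gamma)=\int_\gamma\operatorname{dist}(z,K)^{\alpha-1}\,ds\in[0,\infty].$$
If $K\subset X\cup Y$, then $\ell_K\le\ell_X+\ell_Y$.

Let $\kappa=1/(5\sqrt n)$. Call a segment *oblique* if every coordinate of its unit direction vector has absolute value at least $\kappa$. Writing $|I|$ for length, put
$$N(K)=\sup\{\ell_K(I)/|I|^\alpha:\ I\text{ an oblique segment}\}.$$
A *plane* will mean a hyperplane $\{z_i=\text{const}\}$. Direct integration shows that every plane $H$ satisfies $N(H)\le b:=2\kappa^{\alpha-1}/\alpha$. Put $A_1=2+3nb$.

A *wall* $K$ is a nonempty finite union of products $J_1\times\dots\times J_n$ of compact intervals, where in each product at least one factor is a point. The *planes of $K$* are the finitely many planes $\{z_i=t\}$ with $t$ an endpoint of one of the factors $J_i$. They cover $K$.

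A point of $K$ is *flat* if $K$ coincides with a plane near it. A point of $K$ lying on only one plane of $K$ is flat. Hence the non-flat points lie in finitely many affine subspaces of dimension $n-2$.

Let $\xi$ be a flat point of $K$. Translate and permute the coordinates so that $\xi=0$ and $K$ coincides with $\{z_n=0\}$ near $0$. For small $L>0$ put
$$w=\big(L\log(1/L)\big)^{1/(1-\alpha)},\qquad T=(-w,w)^{n-1}\times(-L,L),\qquad \Sigma=\partial\big([-w,w]^{n-1}\big)\times[-L,L].$$
*Inserting the tube $T$ at $\xi$* means replacing $K$ by the wall
$$K'=(K\setminus T)\cup\Sigma .$$
The two ends of the tube are left open. We always take $L$ so small that $K$ coincides with $\{z_n=0\}$ near $\overline T$. The Hausdorff distance between $K$ and $K'$ is at most $\operatorname{diam}T$.

Since $\frac1{1-\alpha}=\frac{p-1}{n-1}>1$, we have $w/L\to0$ as $L\to0$, and
$$Lw^{\alpha-1}=\frac1{\log(1/L)},\qquad L^{-q}|T|=2^nL^{p-q}\log^{p-1}(1/L). \tag{7}$$

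**Lemma 4.** Let $K$ be a wall with $N(K)<A_1$. Let $\xi$ be a flat point of $K$, and let $V$ be the closed ball of radius $\sqrt L$ about $\xi$.

(a) For all sufficiently small $L$, $N(K')<A_1$.

(b) Let $\gamma$ be a polygonal curve with $\ell_K(\gamma)<\Lambda$. Suppose that it passes through $\xi$ exactly once, at an interior point of an oblique edge. For all sufficiently small $L$, it can be changed inside $V$ to a polygonal curve $\gamma'$ with the same endpoints, such that $\gamma'\cap K'\cap V=\emptyset$ and $\ell_{K'}(\gamma')<\Lambda$.

*Proof.* We use the coordinates above, and let $L\to0$. For $z\notin V$ we have $\operatorname{dist}(z,\Sigma)\ge|z|-\operatorname{diam}T\ge(1-o(1))|z|$. Also $|z|\ge\operatorname{dist}(z,K)$, because $0\in K$. Hence
$$\operatorname{dist}(z,K')\ge(1-o(1))\operatorname{dist}(z,K)\quad\text{uniformly for }z\notin V. \tag{8}$$

(a) Fix $\sigma>0$ such that distinct parallel planes of $K$ are more than $3\sigma$ apart. Let $I$ be an oblique segment.

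Suppose $|I|\le\sigma$. At most $n$ planes of $K$ come within distance $|I|$ of $I$. The union of all the others contributes at most $|I|^\alpha$. Since $\Sigma$ lies in $2(n-1)$ planes,
$$\ell_{K'}(I)\le(1+3nb)|I|^\alpha=(A_1-1)|I|^\alpha .$$

Suppose $|I|>\sigma$. Once $2\sqrt L\le\sigma$, we can apply the preceding bound to $I\cap V$, and (8) to the rest of $I$. This gives
$$\frac{\ell_{K'}(I)}{|I|^\alpha}\le(1+o(1))N(K)+A_1\Big(\frac{2\sqrt L}{\sigma}\Big)^\alpha$$
uniformly in $I$. Therefore $\limsup_{L\to0}N(K')\le\max\{A_1-1,N(K)\}<A_1$.

(b) For small $L$, the part of $\gamma$ in $V$ is a segment with endpoints $\pm\sqrt L\,e$, where $e$ is a unit vector whose last coordinate is at least $\kappa$. Put $v=(0,\dots,0,2L)$. Replace this segment by the polygonal path with successive vertices
$$-\sqrt L\,e,\quad -v,\quad v,\quad \sqrt L\,e .$$

In a neighbourhood of $0$ that does not depend on $L$, every point $z$ of $K'$ satisfies both $\max_{i<n}|z_i|\ge w$ and $|z_n|\le L$. So the middle edge has distance at least $w$ from $K'$. It contributes at most $4Lw^{\alpha-1}$, which tends to $0$ by (7).

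Each outer edge has length at most $2\sqrt L$. At arc length $t$ from $\pm v$ it satisfies $|z_n|\ge2L+\kappa t/2$, provided $L$ is small. Its distance from $K'$ there is at least $L+\kappa t/2$. So these edges miss $K'$ and contribute $O(L^{\alpha/2})$.

Together with (8), this gives $\ell_{K'}(\gamma')\le(1+o(1))\ell_K(\gamma)+o(1)$. $\square$

### 4.2. The domain

Let $Q=(0,1)^n$ and $K_0=\partial Q$. Then $N(K_0)\le2nb<A_1$. List the pairs of distinct points of $\mathbb Q^n$ so that each pair occurs infinitely often. We treat the pairs in turn, inserting finitely many tubes for each and keeping $N<A_1$.

Let $K$ be the current wall and $(x,y)$ the current pair. If $x$ or $y$ lies in $K$, skip the pair. Otherwise put $r=|x-y|$ and choose
$$z\in B\big(x+3r(1,\dots,1),\,r\big).$$
All coordinates of $z-x$ and $z-y$ lie in $[r,5r]$. So $[x,z]$ and $[z,y]$ are oblique, and the curve $\gamma=[x,z]\cup[z,y]$ satisfies
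$$\ell_K(\gamma)<C_1|x-y|^\alpha,\qquad C_1=2A_1(5\sqrt n)^\alpha .$$

By choosing $z$ outside finitely many proper affine subspaces, we arrange that $z\notin K$, that $x,y,z$ are not collinear, and that $\gamma$ avoids the non-flat points of $K$. Then $\gamma$ meets $K$ in finitely many points. Each is flat, is passed once, and is interior to an oblique edge.

Apply Lemma 4 at these points one after another, each time choosing $V$ so small that it excludes the remaining points. We obtain a new wall $\widetilde K$ with $N(\widetilde K)<A_1$, and a curve $\widetilde\gamma$ from $x$ to $y$ with
$$\widetilde\gamma\cap\widetilde K=\emptyset,\qquad \ell_{\widetilde K}(\widetilde\gamma)<C_1|x-y|^\alpha. \tag{9}$$
Record this curve and its *clearance* $\operatorname{dist}(\widetilde\gamma,\widetilde K)>0$, and go on to the next pair.

Number the tubes $T_1,T_2,\dots$ in order of insertion. Let $L_j$ and $\Sigma_j$ be the parameter and the lateral surface of $T_j$, and let $K_j$ be the wall just after its insertion. Lemma 4 allows arbitrarily small tubes, so we also require
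$$\operatorname{diam}T_j\le2^{-j-1}\min\{1,\ \text{all clearances recorded before }T_j\text{ is inserted}\}. \tag{10}$$

By (10), the $K_j$ converge in the Hausdorff metric to a nonempty compact set $K_\infty$. Put
$$\Omega=\mathbb R^n\setminus K_\infty .$$
The functions $\rho_j=\operatorname{dist}(\cdot,K_j)$ converge uniformly to $\operatorname{dist}(\cdot,K_\infty)$, which equals $\rho$ on $\Omega$.

**The set $K_\infty$ has measure zero.** By Fatou's lemma, $N(K_\infty)\le A_1$. So $K_\infty$ meets every oblique segment in a set of length zero. Fubini's theorem gives $|K_\infty|=0$.

**The set $\Omega$ is an $\alpha$-subhyperbolic domain.** Let $x,y\in\Omega$ be distinct rational points. They lie outside $K_j$ for all large $j$, so a curve $\widetilde\gamma$ joining them is recorded at some stage. Let $K_j$ be the wall at that stage and $\eta$ the clearance. By (10), the diameters of all later tubes sum to at most $\eta/2$. Hence on $\widetilde\gamma$,
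$$\operatorname{dist}(\cdot,K_\infty)\ge\rho_j-\eta/2\ge\rho_j/2>0 .$$
Thus $\widetilde\gamma\subset\Omega$, and (9) gives (1) with constant $2C_1$.

For arbitrary distinct $x,y\in\Omega$, add sufficiently short segments to nearby rational points. This gives (1) for all pairs, with $C_0=3C_1$. In particular, $\Omega$ is connected.

### 4.3. A function with no extension

Define $\chi_j=|z_n|/L_j$ on $T_j$, in the coordinates used for that tube, and $\chi_j=1$ elsewhere. Put
$$f_j=\mathbf 1_Q\,\chi_1\cdots\chi_j,\qquad f=\lim_{j}f_j .$$
The sequence is nonincreasing, and $0\le f\le\mathbf 1_Q$.

We claim that $f_j$ is locally Lipschitz on $\mathbb R^n\setminus K_j$, with
$$|\nabla f_j|\le\sum_{i\le j}L_i^{-1}\mathbf 1_{T_i}\quad\text{a.e. there.} \tag{11}$$
This is clear for $f_0=\mathbf 1_Q$. Assume it for $j-1$. The function $\chi_j$ is locally Lipschitz off $\Sigma_j$, so the product rule proves the claim off $K_{j-1}\cup\Sigma_j$.

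It remains to consider the cross-section $K_{j-1}\cap T_j$, which divides $T_j$ into two convex halves. On each half $f_j$ has bounded gradient, so it is Lipschitz there. Since $0\le f_j\le\chi_j$, it vanishes continuously on the cross-section. Hence $f_j$ is Lipschitz on all of $T_j$, and the claim follows.

Each $T_j$ meets $K_{j-1}$, and $\operatorname{diam}T_j\to0$. So a compact subset of $\Omega$ misses $K_j\cup T_j$ for all large $j$, and $f=f_j$ on it for all large $j$. Thus $f$ is locally Lipschitz in $\Omega$. By (11), (7) and $L_j\le2^{-j}$, for every $1\le q<p$,
$$\|\nabla f\|_{L_q(\Omega)}\le\sum_jL_j^{-1}|T_j|^{1/q}=\sum_j\Big(2^nL_j^{p-q}\log^{p-1}(1/L_j)\Big)^{1/q}<\infty .$$
Therefore $f\in W^1_q(\Omega)$ for every $1\le q<p$.

Suppose that $F\in W^1_q(\mathbb R^n)$ extends $f|_\Omega$. Since $|K_\infty|=0$, we have $F=\mathbf 1_Q$ almost everywhere outside $\bigcup T_j$. Return to the original coordinates. By (10), the projections of the tubes to the first axis have total length at most $1/2$. So there is a set of $z'\in(0,1)^{n-1}$, of measure at least $1/2$, for which the line $\{z'\}\times\mathbb R$ misses every tube. For almost all such $z'$,
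$$F(z',\cdot)=\mathbf 1_{(0,1)}\quad\text{almost everywhere on }\mathbb R .$$
This is impossible, because a Sobolev function has a representative that is absolutely continuous on almost every line parallel to a coordinate axis. Hence $\Omega$ is not a $W^1_q$-extension domain for any $1\le q<p$.

Finally, suppose that $\Omega$ were $\alpha'$-subhyperbolic for some $0<\alpha'<\alpha$. Part 1 of Theorem A would make it a $W^1_q$-extension domain for $q=\frac{n-\alpha'}{1-\alpha'}\in(n,p)$, which we have just excluded. This proves Theorem B. $\square$

## References

[BK] S. Buckley and P. Koskela, *Criteria for imbeddings of Sobolev–Poincaré type*, Internat. Math. Res. Notices (1996), no. 18, 881–902.

[GM] F. W. Gehring and O. Martio, *Lipschitz classes and quasiconformal mappings*, Ann. Acad. Sci. Fenn. Ser. A I Math. 10 (1985), 203–219.

[K1] P. Koskela, *Extensions and imbeddings*, J. Funct. Anal. 159 (1998), 369–383.

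[K2] P. Koskela, *Removable sets for Sobolev spaces*, Ark. Mat. 37 (1999), 291–304.

[KRZ] P. Koskela, T. Rajala and Y. R.-Y. Zhang, *A density problem for Sobolev spaces on Gromov hyperbolic domains*, arXiv:1605.08260.

[M] A. D. Melas, *A sharp $L^p$ inequality for dyadic $A_1$ weights in $\mathbb R^n$*, Bull. London Math. Soc. 37 (2005), 919–926.

[S1] P. Shvartsman, *Local approximations and intrinsic characterizations of spaces of smooth functions on regular subsets of $\mathbb R^n$*, Math. Nachr. 279 (2006), 1212–1241.

[S2] P. Shvartsman, *On Sobolev extension domains in $\mathbb R^n$*, J. Funct. Anal. 258 (2010), 2205–2245; arXiv:0904.0909.

[S3] P. Shvartsman, *Whitney-type extension theorems for jets generated by Sobolev functions*, arXiv:1607.01660.

[SZ] P. Shvartsman and N. Zobin, *On planar Sobolev $L^m_p$-extension domains*, arXiv:1410.3100.

[St] E. M. Stein, *Singular Integrals and Differentiability Properties of Functions*, Princeton University Press, 1970.

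[Z] Y. Zhou, *Hajłasz–Sobolev imbedding and extension*, arXiv:1004.5307.
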